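\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\osc{\operatornamewithlimits{osc}}
\newcommand\bR{\mathbb{R}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}

\begin{document}

\title[Heat equation with large drift in $L_{d+1}$]
{On the heat equation with large drift in $L_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov solved the heat equation with drift $b\in L_{d+1}$ in the class
$\partial_tu,D^2u\in L_p$, $Du\in L_q$, $1/q=1/p-1/(d+1)$, assuming that a
critical Morrey norm of $b$ is small. We show that existence needs no Morrey
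condition if $q=d+1$, and only in that case. A Morrey norm of any size is
allowed for $q$ close to $d+1$. For every $p\in(1,d+1)$ we find the threshold
for unique solvability up to a factor depending only on $d$, and the separate
thresholds for existence and for uniqueness up to a logarithm.
\end{abstract}

\maketitle

\mysection{Introduction and main results}

Fix $d\geq2$ and put
$$
n=d+1,\quad n'=n/d,\quad \bR^d_1=(0,1)\times\bR^d .
$$
Points of $\bR^{d+1}$ are written as $z=(t,x)$. By $B_R(x)$ we mean the open
ball in $\bR^d$, and $C_R(z)=[t,t+R^2)\times B_R(x)$. The center is omitted when
it is the origin. The norm in $L_s=L_s(\bR^d_1)$ is denoted by $\|\cdot\|_s$.

Take an $\bR^d$-valued function $b\in L_n$, extend it by zero outside $\bR^d_1$,
and define
$$
\bar b=\sup_{R>0,\,z\in\bR^{d+1}}R^{-1/n}\|b\|_{L_n(C_R(z))}\in[0,\infty].
$$
Our subject is the equation
\begin{equation}\label{eq}
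Lu:=\partial_tu+\Delta u+b^iD_iu=f\quad\text{in }\bR^d_1 .
\end{equation}
The exponents $p,q$ are always related by
$$
p\in(1,n),\quad q=\frac{pn}{n-p}\in(n',\infty),
$$
and solutions are sought in the Banach space
$$
\cW_p=\{u\in W^{1,2}_p(\bR^d_1):Du\in L_q,\ u(1,\cdot)=0\}.
$$
By H\"older's inequality $L$ maps $\cW_p$ continuously into $L_p$.

Theorem 1.1 of Krylov \cite{Kr_21} provides a constant $\hat b(d,p)>0$ such
that, if $\bar b\leq\hat b(d,p)$, then \eqref{eq} is uniquely solvable in
$\cW_p$ for every $f\in L_q$ supported in $C_1$, and $\|Du\|_q\leq N\|f\|_q$.
It is natural to ask whether the restriction on $\bar b$ is needed and, if so,
how large $\bar b$ may be. The answers for existence and for uniqueness
turn out to be very different.

\begin{theorem}\label{main}
There is a constant $\kappa=\kappa(d)>0$ such that the following holds for all
$p\in(1,n)$, $b\in L_n$, and $f\in L_p\cap L_q$.

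(i) Suppose that either $q=n$ (and $\bar b$ may be infinite) or
\begin{equation}\label{ex}
|q-n|\,(\bar b+\bar b^{\,n})\leq\kappa .
\end{equation}
Then \eqref{eq} has a solution $u\in\cW_p$ satisfying
\begin{equation}\label{est}
\|Du\|_q+\|u\|_{W^{1,2}_p(\bR^d_1)}
\leq N(d,p,\|b\|_n)\big(\|f\|_p+\|f\|_q\big).
\end{equation}

(ii) If $\bar b\leq\kappa(p-1)^{d/n}(n-p)^{-1/n}$, then \eqref{eq} has at most
one solution in $\cW_p$.

(iii) If $\bar b\leq\kappa(p-1)^{d/n}(n-p)$, then \eqref{eq} has exactly one
solution in $\cW_p$, and
$$
\|Du\|_q\leq N(d)\|f\|_q,\quad
\|u\|_{W^{1,2}_p(\bR^d_1)}\leq N(d,p)\big(\|f\|_p+\|b\|_n\|f\|_q\big).
$$
\end{theorem}

None of the powers in these conditions can be improved.

\begin{theorem}\label{sharp}
There is a constant $N=N(d)$ such that the following holds for all $p\in(1,n)$.

(i) If $q\neq n$, then there are $b\in L_n$ and $f\in L_q$ supported in $C_1$
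for which \eqref{eq} has no solution in $\cW_p$ and
$$
\bar b\leq\begin{cases}
N|q-n|^{-1/n}\ln(2/|q-n|)&\text{if }|q-n|\leq1,\\
N|q-n|^{-1}&\text{if }|q-n|>1.
\end{cases}
$$

(ii) There is $b\in L_n$ for which $Lu=0$ has a nonzero solution in $\cW_p$ and
$$
\bar b+\|b\|_n\leq N(p-1)^{d/n}(n-p)^{-1/n}\ln q .
$$
\end{theorem}

Theorem \ref{main} (iii), together with Theorem \ref{sharp} (i) for $q>n+1$ and
Theorem \ref{sharp} (ii) for $q\leq n+1$, gives the order of the best constant
in Krylov's theorem.

\begin{corollary}
Let $\hat b(d,p)$ be the supremum of the numbers $A$ such that \eqref{eq} is
uniquely solvable in $\cW_p$ whenever $b\in L_n$, $\bar b\leq A$, and
$f\in L_q$ is supported in $C_1$. Then, with $N=N(d)$,
$$
N^{-1}\leq\frac{\hat b(d,p)}{(p-1)^{d/(d+1)}(d+1-p)}\leq N,
\quad 1<p<d+1 .
$$
\end{corollary}

\begin{remark}\label{rem1}
1. Equation \eqref{eq} is solvable in $\cW_p$ for all $b\in L_{d+1}$ and
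$f\in L_p\cap L_q$ if and only if $p=(d+1)/2$. If $\bar b$ is finite, however
large, solvability persists for $q$ in an interval around $d+1$. Thus $d+1$
plays the part that $2$ plays in the theorem of Meyers \cite{Me}.

2. The proof also shows that for $p<(d+1)/2$ a solution in $\cW_p$ exists for
every $b\in L_{d+1}$, provided that $f\in L_p\cap L_{d+1}$.

3. Theorems \ref{main} and \ref{sharp} differ by a logarithmic factor in two
regimes: for existence as $q\to d+1$ and for uniqueness as $q\to\infty$.
We have not determined the exact order there.
\end{remark}

\begin{remark}
After \cite{Kr_21}, Krylov \cite{Kr_23} showed that under a Morrey condition
$b^iD_iu$ is a bounded perturbation in $W^{1,2}_p$. Kinzebulatov \cite{Ki}
constructed a solvability theory in which the Morrey exponent $d+1$ is
replaced by any number greater than one. See \cite{Kr_26a}, \cite{Kr_26b} for
further developments. These works admit less summable drifts than we do, but,
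as far as we know, their solvability theorems for parabolic equations require
the critical part of the drift to be small.

The maximum of $|u|$ was estimated through $\|f\|_s$ with some $s<d+1$ by
Krylov \cite{Kr_pot} under a smallness condition. Such an estimate for Morrey
norms of any size appears in the preprint of Chen \cite{Ch}. Both papers allow
measurable leading coefficients and follow the method of Fabes and Stroock
\cite{FS}. We need the sharp power of $\bar b$ in the size of $d+1-s$, and
obtain it by a different argument in Theorem \ref{below}.
\end{remark}

The case $q=n$ and the case of small $\bar b$ are treated in Section
\ref{s2}. The main work is in Sections \ref{s3} and \ref{s4}, where $\bar b$ is
large and $q$ is near $n$. Theorem \ref{main} is proved at the end of Section
\ref{s4} and Theorem \ref{sharp} in Section \ref{s5}.

\mysection{Auxiliary results}\label{s2}

We write $L_0=\partial_t+\Delta$ and use the metric
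$$
\rho(z,z')=\max(|x-x'|,|t-t'|^{1/2}).
$$
Its open balls $U_r(z)$ have measure $N(d)r^{n+1}$. The maximal operator $M$
associated with them has norm at most $N(d)s/(s-1)$ in $L_s(\bR^{d+1})$. The mean
value of $g$ over a set $\Gamma$ is denoted by $(g)_\Gamma$.

A {\em box of level\/} $j\in\mathbb Z$ is a set
$$
Q=4^{-j}[k,k+1)\times2^{-j}\big(l+[0,1)^d\big),\quad
k\in\mathbb Z,\ l\in\mathbb Z^d .
$$
We put $r_Q=2^{-j}$ and let $Q^*$ be the union of $Q$ and the $3^n-1$ adjacent
boxes of the same level.

For $f$ vanishing outside $\bR^d_1$ let
$$
Pf(t,x)=\int_0^\infty\int_{\bR^d}(4\pi\tau)^{-d/2}e^{-|y|^2/(4\tau)}
f(t+\tau,x+y)\,dy\,d\tau .
$$
The following facts are classical. If $1<s<\infty$, $u\in W^{1,2}_s(\bR^d_1)$,
and $u(1,\cdot)=0$, then
\begin{equation}\label{CZ}
u=-PL_0u,\quad\|u\|_{W^{1,2}_s(\bR^d_1)}\leq N(d,s)\|L_0u\|_s .
\end{equation}
For bounded $b$ and $f\in L_s$, equation \eqref{eq} is uniquely solvable in this
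class. By Young's inequality,
\begin{equation}\label{young}
\begin{aligned}
\|DPf\|_{s_1}&\leq N(d)\|f\|_s&&\text{if }\ 0\leq1/s-1/s_1\leq1/(2n),\\
\sup|Pf|&\leq N(d)\|f\|_s&&\text{if }\ s\geq n-1/2 .
\end{aligned}
\end{equation}

We start with the parabolic Aleksandrov lemma of Krylov \cite{Kr_76} and Tso
\cite{Ts}. We recall the proof because the restriction on $Dw$ is essential
for us.

\begin{lemma}\label{contact}
Let $w$ be smooth in the closure of $\Omega=(t_0,t_1)\times B_R(x_0)$. Suppose
that $w\leq0$ for $t=t_1$ and for $|x-x_0|=R$, and that $w(t_0,x_0)\geq m>0$.
Then
$$
m^n\leq N(d)R^d\int_\Omega|L_0w|^nI_{w>0,\,|Dw|\leq m/R}\,dz .
$$
\end{lemma}

Proof. Let $x_0=0$, $c\in(m/2,m)$, and $|\xi|<m/(2R)$. Take the largest $t$ for
which the maximum of $w(t,x)-c-\xi\cdot x$ over $\bar B_R$ is nonnegative. This
maximum is zero and is attained at a point of $\Omega$, at which
$$
w>0,\quad Dw=\xi,\quad D^2w\leq0,\quad\partial_tw\leq0 .
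$$
The map $(w-x\cdot Dw,Dw)$ sends this point to $(c,\xi)$. The absolute value of
its Jacobian there is $|\partial_tw\det D^2w|\leq|L_0w|^n$. The area formula
gives the result. \qed

\medskip
If $b,f\in C^\infty_0(\bR^d_1)$, by the {\em classical solution\/} we mean the
bounded solution of $Lu=f$ in $\bR^{d+1}$ vanishing for $t\geq1$. All its
derivatives are bounded and decay rapidly as $|x|\to\infty$, locally uniformly
in $t$.

The first estimate of the next lemma is of a known type (cf.\ \cite{NU}). The
second comes from the Gagliardo--Nirenberg interpolation inequality, used in
the way familiar from elliptic theory (cf.\ \cite{AC}, \cite{KPT}).

\begin{lemma}\label{center}
Let $b,f\in C^\infty_0(\bR^d_1)$ and let $u$ be the classical solution. Then,
with $N=N(d)$,
\begin{equation}\label{sup}
\sup|u|\leq N(1+\|b\|_n)^d\|f\|_n,
\end{equation}
\begin{equation}\label{grad}
\|Du\|_n\leq2\|DPf\|_n+N\|b\|_n\sup|u+Pf| .
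\end{equation}
In particular, $\|Du\|_n\leq N(1+\|b\|_n)^n\|f\|_n$.
\end{lemma}

Proof. We may suppose that $m:=\sup|u|=u(t_0,x_0)>0$ with $t_0\in[0,1)$. For
$R\geq2d$ apply Lemma \ref{contact}, with $m/2$ in place of $m$, to
$$
w=u-mR^{-2}\big(|x-x_0|^2+2d(1-t)\big)\quad\text{in }(t_0,1)\times B_R(x_0).
$$
Where $|Dw|\leq m/R$, we have $|Du|\leq3m/R$ and
$|L_0w|=|L_0u|\leq|f|+3m|b|/R$. Hence
$$
m^n\leq N_1R^d\|f\|_n^n+N_1R^{-1}m^n\|b\|_n^n .
$$
The choice $R=2d+2N_1\|b\|_n^n$ gives \eqref{sup}.

The function $v=u+Pf$ satisfies $L_0v=-b^iD_iu$. Integration by parts gives
$\int|Dv|^n\leq N\sup|v|\int|Dv|^{n-2}|D^2v|$. By H\"older's inequality and
\eqref{CZ} with $s=n/2>1$,
$$
\|Dv\|_n^2\leq N\sup|v|\,\|D^2v\|_{n/2}\leq N\sup|v|\,\|b\|_n\|Du\|_n .
$$
Thus $\|Dv\|_n\leq\frac12\|Du\|_n+N\|b\|_n\sup|v|$, and \eqref{grad} follows.
\qed

\medskip
Apart from the form of the constant, the following lemma is known. It is dual
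to Theorem 4.1 of \cite{Kr_23}; see also \cite{Kr_26a}. As in \cite{MW}, the
potential is compared with a maximal function. For $s\in(n',\infty)$ put
$$
\Lambda(s)=s\,(1-n'/s)^{-d/n}.
$$
Since $1-n'/q=n'(1-1/p)$, we have
\begin{equation}\label{Lambda}
\Lambda(q)\leq N(d)(p-1)^{-d/n}(n-p)^{-1}.
\end{equation}

\begin{lemma}\label{potential}
If $s\in(n',\infty)$, $0\leq g\in L_s$, and $|F|\leq|b|g$, then
$$
\|DPF\|_s\leq N(d)\Lambda(s)\,\bar b\,\|g\|_s .
$$
\end{lemma}

Proof. The kernel of $DP$ is dominated by
$$
N\rho(z,z')^{-n}\leq N\sum_Qr_Q^{-n}I_{Q^*}(z)I_Q(z').
$$
So, for $0\leq\phi\in L_{s/(s-1)}$,
$$
\int\phi|DPF|\,dz\leq N\sum_Q(\phi)_{Q^*}r_Q\int_Q|F|\,dz
=N\int_0^\infty\sum_{Q:(\phi)_{Q^*}>\lambda}r_Q\int_Q|F|\,dz\,d\lambda .
$$
For each $\lambda$ the maximal boxes $Q_0$ in the last sum are disjoint and lie
in $\{NM\phi>\lambda\}$. By H\"older's inequality, with $G=(M(g^{n'}))^{1/n'}$,
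$$
\sum_{Q\subset Q_0}r_Q\int_Q|F|\,dz=2r_{Q_0}\int_{Q_0}|F|\,dz
\leq N\bar b\,|Q_0|\,(g^{n'})_{Q_0}^{1/n'}\leq N\bar b\int_{Q_0}G\,dz .
$$
Therefore $\int\phi|DPF|\leq N\bar b\int G\,M\phi$. Finally,
$\|M\phi\|_{s/(s-1)}\leq Ns\|\phi\|_{s/(s-1)}$ and
$\|G\|_s\leq N(1-n'/s)^{-d/n}\|g\|_s$, where the norms on the left are taken
over $\bR^{d+1}$. \qed

\medskip
The identity $u=-Pf+P(b^iD_iu)$ now yields the following.

\begin{corollary}\label{small}
There is $\kappa_0=\kappa_0(d)>0$ such that, if $u\in\cW_p$ solves \eqref{eq},
$s\in(n',\infty)$, $Du\in L_s$, and $\Lambda(s)\bar b\leq\kappa_0$, then
$\|Du\|_s\leq2\|DPf\|_s$.
\end{corollary}

\mysection{Case when $q$ is slightly greater than $d+1$}\label{s3}

We are going to use Gehring's argument \cite{Ge}, applied not to $|Du|$ but to
the maximal function of Calder\'on type
$$
H_Ru(z)=\sup_{0<r\leq R}r^{-1}\osc_{U_r(z)}u .
$$
The key point is that this function, although it is built from oscillations
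in the uniform norm, admits the same $L_n$-estimate as the gradient.

\begin{lemma}\label{key}
Let $v$ be smooth in $\bar U_3$ and $|v|\leq1$. Put $\beta=|L_0v|/(1+|Dv|)$.
Then, with $N=N(d)$,
\begin{equation}\label{key1}
\int_{U_1}(H_1v)^nI_{H_1v>4}\,dz\leq N\int_{U_2}(|Dv|+\beta)^n\,dz,
\end{equation}
\begin{equation}\label{key2}
\int_{U_1}(H_1v)^n\,dz\leq N+N\int_{U_3}\beta^n\,dz .
\end{equation}
\end{lemma}

Proof. {\em Step 1\/}. Let $G^2=M\big(I_{U_2}(|Dv|+\beta)^2\big)$, $G\geq0$.
Since $n>2$, the integral of $G^n$ is dominated by the right-hand side of
\eqref{key1}. For $U=U_r(z)$ with $z\in U_1$ and $r\leq1$ we have the parabolic
Poincar\'e inequality
$$
(|v-(v)_U|)_U\leq Nr(|Dv|)_U+Nr^2(|L_0v|)_U .
$$
(It follows from the usual one and the identity
$\partial_t\int v\varphi\,dx=\int(\varphi L_0v+D\varphi\cdot Dv)\,dx$ for a bump
function $\varphi(x)$.) As $|L_0v|=\beta+\beta|Dv|$, the right-hand side is at
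most $NrG(z)+Nr^2G^2(z)$. The left-hand side is at most $2$, and therefore
\begin{equation}\label{meanosc}
(|v-(v)_U|)_U\leq NrG(z).
\end{equation}

{\em Step 2\/}. Let $\lambda\geq4$ and let $z=(t,x)\in U_1$ satisfy
$H_1v(z)>\lambda$ and $G(z)\leq\varepsilon\lambda$, where
$\varepsilon=\varepsilon(d)>0$ is chosen below. Any $r\leq1$ for which the
oscillation of $v$ over $U_r(z)$ exceeds $\lambda r$ is less than
$2/\lambda\leq1/2$. Hence there is $r<2/\lambda$ such that
$$
\osc_{U_r(z)}v>\lambda r,\quad\osc_{U_{2r}(z)}v\leq2\lambda r .
$$
Put
$$
\tilde v(\tau,y)=\pm(2\lambda r)^{-1}
\big(v(t+r^2\tau,x+ry)-(v)_{U_{2r}(z)}\big).
$$
Then $|\tilde v|\leq1$ in $U_2$ and, for a suitable sign,
$\tilde v(\tau_0,y_0)>1/4$ at a point of $U_1$. By \eqref{meanosc} the set
$U_2\cap\{\tilde v>1/8\}$ has measure at most $N\varepsilon$. Lemma
\ref{contact}, applied with $m=1/8$ to
$$
w=\tilde v-1/8-|y-y_0|^2-(\tau-\tau_0)\quad\text{in }
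(\tau_0,\tau_0+1)\times B_1(y_0)\subset U_2,
$$
gives
$$
1\leq N\varepsilon+N\int_{U_2}|L_0\tilde v|^nI_{|D\tilde v|\leq3}\,dy\,d\tau .
$$
Fix $\varepsilon$ so that the first term is at most $1/2$. In the original
variables we get
$$
r\leq N\lambda^{-n}\int_{U_{2r}(z)}|L_0v|^nI_{|Dv|\leq6\lambda}\,dz' .
$$
Also $|U_{2r}(z)|=Nr^{n+1}\leq N\lambda^{-n}r$. By the Vitali covering lemma,
\begin{equation}\label{distr}
|U_1\cap\{H_1v>\lambda\}|\leq|\{G>\varepsilon\lambda\}|
+N\lambda^{-2n}\int_{U_2}|L_0v|^nI_{|Dv|\leq6\lambda}\,dz .
\end{equation}
Multiply \eqref{distr} by $n\lambda^{n-1}$, integrate over $(4,\infty)$, and add
$4^n$ times \eqref{distr} with $\lambda=4$. This yields \eqref{key1}, because
$$
I_{|Dv|\leq24}+\int_4^\infty\lambda^{-n-1}I_{|Dv|\leq6\lambda}\,d\lambda
\leq N(1+|Dv|)^{-n}.
$$

{\em Step 3\/}. Take $\zeta\in C^\infty_0(U_3)$ with $0\leq\zeta\leq1$ and
$\zeta=1$ in $U_2$, and put
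$$
A=1+\|\beta\|_{L_n(U_3)},\quad X=\|\zeta Dv\|_{L_n(U_3)},\quad
Y=\|\zeta^2D^2v\|_{L_{n/2}(U_3)} .
$$
We have $|L_0(\zeta^2v)|\leq N(1+\beta)(1+\zeta|Dv|)$, so the $L_{n/2}$-estimate
for the heat operator gives $Y\leq NA(1+X)$. Next,
$$
X^n=-\int v\,D_i(\zeta^n|Dv|^{n-2}D_iv)\,dz\leq NX^{n-2}Y+NX^{n-1}.
$$
Thus $X^2\leq NA(1+X)$ and $X\leq NA$. Together with \eqref{key1} this proves
\eqref{key2}. \qed

\begin{theorem}\label{above}
There is $\delta=\delta(d)>0$ with the following property. If
$b,f\in C^\infty_0(\bR^d_1)$ and $0<(q-n)(1+\bar b^{\,n})\leq\delta$, then the
classical solution satisfies
$$
\|Du\|_q\leq N(d,q,\|b\|_n)\big(\|f\|_n+\|f\|_q\big).
$$
\end{theorem}

Proof. Here $N$ may depend on $d,q,\|b\|_n$, while $N_0,N_1$ depend only on
$d$. By \eqref{sup} and linearity it is enough to show that $\|Du\|_q\leq N$ when
$|u|\leq1$ and $\|f\|_n+\|f\|_q\leq1$.

Let $h=H_\infty u$, the supremum being over all $r>0$. This function is bounded
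and lower semicontinuous, and $|Du|\leq h\leq\max(H_1u,2)$. Put
$E_\lambda=\{h>\lambda\}$. Since $L_0u=0$ for $t<0$ and $u=0$ for $t>1$, there is
$\lambda_0=\lambda_0(d)\geq4$ such that $E:=E_{\lambda_0}\subset\{|t|<2\}$.

After a shift and a dilation, Lemma \ref{center} bounds the $L_n$-norm of $Du$
over $(-6,\infty)\times\bR^d$ by $N$. Cover $\{|t|<2\}$ by unit balls centered in
this strip whose doubles have bounded overlap, and apply \eqref{key1} to $u$ in
each of them. As $\beta\leq|b|+|f|$, we obtain
\begin{equation}\label{start}
\int_Eh^n\,dz\leq N,\quad|E|\leq N .
\end{equation}

Now let $\lambda\geq\lambda_0$, $z=(t,x)\in E_\lambda$, and
$r=r(z)=\rho(z,E_\lambda^c)/6$. By \eqref{start}, $r\leq N$. There is a point at
distance $6r$ from $z$ at which $h\leq\lambda$. Consequently,
$$
\osc_{U_{3r}(z)}u\leq9\lambda r,\qquad
h\leq\max(H_ru,8\lambda)\quad\text{in }U_r(z).
$$
Apply \eqref{key2} to
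$v(\tau,y)=(9\lambda r)^{-1}\big(u(t+r^2\tau,x+ry)-u(z)\big)$, for which
$\beta\leq r|b|+r|f|/\lambda$. The result is
$$
\int_{U_r(z)}h^n\,dz'\leq N_0(1+\bar b^{\,n})\lambda^n|U_r(z)|
+N_0r^n\int_{U_{3r}(z)}|f|^n\,dz' .
$$
Choose points $z_k\in E_\lambda$ such that, with $r_k=r(z_k)$, the balls
$U_{r_k}(z_k)$ cover $E_\lambda$ and the balls $U_{r_k/5}(z_k)$ are disjoint. The
balls $U_{3r_k}(z_k)$ lie in $E_\lambda$. Their overlap is bounded by $N(d)$,
since those containing a given point have comparable radii. Summation gives
$$
\int_{E_\lambda}h^n\,dz\leq N_1(1+\bar b^{\,n})\lambda^n|E_\lambda|
+N\int_{E_\lambda}|f|^n\,dz .
$$
Multiply by $(q-n)\lambda^{q-n-1}$ and integrate over $(\lambda_0,\infty)$. For
the finite quantity $J=\int_Eh^q\,dz$ we find
$$
J\leq\lambda_0^{q-n}\int_Eh^n\,dz+N_1(1+\bar b^{\,n})\frac{q-n}{q}\,J
+N\|f\|_q^n\,J^{1-n/q}.
$$
If $N_1\delta\leq1/2$, this and \eqref{start} imply $J\leq N$. Outside $E$ we have
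$|Du|^q\leq\lambda_0^{q-n}|Du|^n$, and Lemma \ref{center} finishes the proof.
\qed

\mysection{Case when $q$ is slightly less than $d+1$}\label{s4}

Until the proof of Theorem \ref{main} we assume that $b\in C^\infty_0(\bR^d_1)$.
For $f\in L_s$ let $\cR f$ be the solution of $Lu=-f$, $u(1,\cdot)=0$, in
$W^{1,2}_s(\bR^d_1)$. The operator $\cR$ preserves positivity.

\begin{theorem}\label{below}
There is $\delta=\delta(d)\in(0,1/4]$ such that, if
$0<(n-s)(1+\bar b^{\,n})\leq\delta$, then for all $f\in L_s$
$$
\sup|\cR f|\leq N(d,s,\|b\|_n)\|f\|_s .
$$
\end{theorem}

The proof rests on two lemmas. The first one compares $\cR$ with $P$. It is an
analytic version of combining Girsanov's theorem with Jensen's inequality.

\begin{lemma}\label{log}
Let $T\in(0,1]$ and $V_T=P(|b|^2I_{t<T})$. Let $f\geq0$ be bounded and vanish
outside a nonempty bounded set $\Gamma\subset[0,T]\times\bR^d$. Then
$$
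\sup\cR f\leq\exp\big(1+\sup_\Gamma V_T\big)\sup Pf .
$$
\end{lemma}

Proof. Put $u=\cR f$, $m=\sup u$, and $\eta=\sup Pf$; we may assume that
$\eta>0$. We have $u=0$ for $t\geq T$, and by the maximum principle $u(z_0)=m$ at
some $z_0\in\bar\Gamma$. The function $w=\ln(m+\eta)-\ln(m+\eta-u)$ belongs to
all $W^{1,2}_s(\bR^d_1)$, $1<s<\infty$, vanishes for $t\geq T$, and satisfies
$$
L_0w=-\frac{f}{m+\eta-u}-b^iD_iw+|Dw|^2\geq-\frac f\eta-|b|^2I_{t<T}.
$$
By \eqref{CZ}, $\ln(1+m/\eta)=w(z_0)\leq1+V_T(z_0)$. Since $V_T$ is continuous,
the assertion follows. \qed

\medskip
From now on we sum only over boxes contained in $[0,1)\times\bR^d$. Put
$$
a_Q=r_Q^{-d}\int_{Q^*}|b|^2\,dz ,
$$
so that $a_Q\leq N(d)\bar b^{\,2}$ by H\"older's inequality. Let $a_j(z)=a_Q$,
where $Q$ is the box of level $j$ containing $z$.

The second lemma says that the boxes on which the drift is substantial at a
fixed proportion of scales form a family of dimension less than one. The
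iteration in its proof is that of Khas'minskii \cite{Kh}.

\begin{lemma}\label{pack}
Let $\varepsilon\in(0,1]$. Denote by $\cS$ the family of boxes $Q$ of levels
$i\geq1$ such that $a_Q>\varepsilon$ and $a_1+\dots+a_i\geq\varepsilon i$ on $Q$.
Then there are $c,N>0$, depending only on $d$ and $\varepsilon$, such that
$$
\sum_{Q\in\cS}r_Q^{1-\sigma}\leq N\|b\|_n^n,\quad\text{where}\quad
\sigma=\frac{c}{1+\bar b^{\,n}} .
$$
\end{lemma}

Proof. Put $\hat a_Q=a_QI_{a_Q>\varepsilon/2}$ and
$c_0=(3^{-n}\varepsilon/4)^{1/2}$. The set where $|b|\leq c_0/r_Q$ contributes at
most $\varepsilon/4$ to $a_Q$, so
$$
\hat a_Q\leq2r_Q^{-d}\int_{Q^*}|b|^2I_{r_Q|b|>c_0}\,dz .
$$
Since $d\geq2$, the sum of $r^{1-d}$ over dyadic $r>c_0/|b|$ is at most
$N|b|^{d-1}$. Hence for every box $Q_0$
\begin{equation}\label{carleson}
\sum_{Q\subset Q_0}r_Q\hat a_Q\leq N\int_{Q_0^*}|b|^n\,dz\leq Ar_{Q_0},
\quad A=N(d,\varepsilon)(1+\bar b^{\,n}).
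\end{equation}
In particular, $\sum_Qr_Q\hat a_Q\leq N\|b\|_n^n$.

Let $Z_Q=\sum_{Q'\supset Q}\hat a_{Q'}$, where equality of boxes is allowed. For
$k\geq1$,
$$
Z_Q^k\leq k!\sum_{Q\subset Q_k\subset\dots\subset Q_1}
\hat a_{Q_1}\cdots\hat a_{Q_k}.
$$
Using \eqref{carleson} $k$ times, beginning with the smallest box, we get
$$
\sum_Qr_Q\hat a_QZ_Q^k\leq k!\,A^k\sum_Qr_Q\hat a_Q,\qquad
\sum_Qr_Q\hat a_Qe^{Z_Q/(2A)}\leq N\|b\|_n^n .
$$
If $Q\in\cS$ has level $i$, then $\hat a_Q>\varepsilon$ and
$Z_Q\geq\varepsilon i/2$, whence $e^{Z_Q/(2A)}\geq r_Q^{-\varepsilon/(4A)}$. So we
can take $\sigma=\varepsilon/(4A)$. \qed

\medskip
{\bf Proof of Theorem \ref{below}}. By linearity and approximation we may
assume that $f$ is nonnegative, bounded, and has bounded support. The
hypothesis bounds $\bar b$ in terms of $d$ and $s$, so the constants $N$ may
depend on $\bar b$. The number $\varepsilon=\varepsilon(d)\in(0,1]$ is fixed in
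Step 2.

{\em Step 1: a partition\/}. For $z\in[0,1)\times\bR^d$ let $i(z)$ be the least
$i\geq0$ at which $\sum_{j=1}^i(a_j(z)-\varepsilon)$ attains its maximum. It is
well defined and bounded, because $a_j\leq N4^{-j}\sup|b|^2$. For a box $Q$ of
level $i$ put
$$
E_Q=\{z\in Q:i(z)=i\}.
$$
These sets form a partition of $[0,1)\times\bR^d$. If $i\geq1$ and
$E_Q\neq\emptyset$, then $Q\in\cS$. Moreover,
\begin{equation}\label{calm}
a_{i+1}+\dots+a_{i+k}\leq\varepsilon k\quad\text{on }E_Q,\quad k\geq0 .
\end{equation}
Split $E_Q$ further into the sets
$$
E_{Q,k}=E_Q\cap\Big\{\varepsilon k\leq\sum_{j>i}a_j<\varepsilon(k+1)\Big\},
\quad k\geq0 .
$$
Only finitely many of all these sets meet the support of $f$. For $k\geq1$,
\eqref{calm} shows that $\sum_{j\geq i+k}a_j\geq\varepsilon$ on $E_{Q,k}$. On the
other hand,
$$
\int_Q\sum_{j\geq i+k}a_j\,dz\leq N\sum_{j\geq i+k}4^{-j}\int_{Q^*}|b|^2\,dz
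\leq N4^{-k}|Q| .
$$
Thus, for all $k\geq0$,
\begin{equation}\label{size}
|E_{Q,k}|\leq N4^{-k}|Q| .
\end{equation}

{\em Step 2: one box\/}. Let $Q$ have level $i$, let $r=r_Q$, and let $T$ be the
right end of the time interval of $Q$. The heat kernel is at most
$N(d)\rho^{-d}$. For $\tau\leq r^2$ and $\rho\geq r/2$ it is at most
$N(d)r^{-d}e^{-|y|^2/(8r^2)}$. It follows that
\begin{equation}\label{V}
V_T\leq N_0\sum_{j>i}a_j+N(d)\bar b^{\,2}\quad\text{on }Q,\quad N_0=N_0(d)\geq1 .
\end{equation}
Put $s_0=n-1/2$ and $\gamma=1/s_0-1/(n-1/4)$, so that $0<\gamma\leq1/s_0-1/s$. By
the rescaled estimate \eqref{young}, H\"older's inequality, and \eqref{size},
\begin{equation}\label{heat}
\sup P(fI_{E_{Q,k}})\leq Nr^{2-(d+2)/s_0}\|fI_{E_{Q,k}}\|_{s_0}
\leq N4^{-\gamma k}r^{2-(d+2)/s}\|fI_{E_Q}\|_s .
\end{equation}
Now fix $\varepsilon=\gamma/N_0$. Then $V_T\leq\gamma k+N$ on $E_{Q,k}$. We use
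Lemma \ref{log} for each $k$ and sum the series $\sum(e/4)^{\gamma k}$ to get
\begin{equation}\label{onebox}
\sup\cR(fI_{E_Q})\leq Nr_Q^{2-(d+2)/s}\|fI_{E_Q}\|_s .
\end{equation}

The boxes of level zero can be treated all at once. For them $T=1$, and by the
Gaussian decay $\sup|PF|\leq N\sup_Q\|FI_Q\|_{s_0}$, the supremum being over the
boxes of level zero. So the same argument gives $\sup\cR(fI_{i(z)=0})\leq
N\|f\|_s$.

{\em Step 3: summation\/}. We have
$$
\Big(2-\frac{d+2}{s}\Big)\frac{s}{s-1}=1-\frac{n-s}{s-1}\geq1-(n-s).
$$
Hence \eqref{onebox} and H\"older's inequality yield
$$
\sup\cR f\leq N\|f\|_s+N\|f\|_s\Big(\sum_{Q\in\cS}r_Q^{1-(n-s)}\Big)^{1-1/s}.
$$
By Lemma \ref{pack} it remains to take $\delta=\min(c,1/4)$. \qed

\medskip
{\bf Proof of Theorem \ref{main}}. Let $\delta$ be the smaller of the constants
in Theorems \ref{above} and \ref{below}. We take $\kappa\leq\delta/2$ and decrease
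it several times below, in a way depending only on $d$.

{\em Assertion (i)\/}. First let $b,f\in C^\infty_0(\bR^d_1)$ and let $u$ be the
classical solution. We claim that, for some $s=s(d,p)\geq q$,
\begin{equation}\label{claim}
\|Du\|_s\leq N(d,p,\|b\|_n)\big(\|f\|_p+\|f\|_q\big).
\end{equation}

{\em Case $n\leq q\leq n+\delta/2$\/}. Take $s=q$ and use Lemma \ref{center} if
$q=n$ and Theorem \ref{above} otherwise. Note that
$\|f\|_n\leq\|f\|_p+\|f\|_q$.

{\em Case $n-\delta/2\leq q<n$\/}. Theorem \ref{below} gives
$\sup|u|\leq N\|f\|_q$. Then \eqref{grad} and \eqref{young} give \eqref{claim}
with $s=n$.

{\em Case $q>n+\delta/2$\/}. Here $\Lambda(q)\leq N(d)q$ and, by \eqref{ex},
$\bar b\leq N(d)\kappa/q$. For small $\kappa$ we can use Corollary \ref{small} and
\eqref{young} with $s=q$.

{\em Case $q<n-\delta/2$\/}. Define $s$ by $1/s=1/q-1/(2n)$. Then $q<s<2n$ and
$1-n'/s\geq1/(2d)$, so that $\Lambda(s)\leq N(d)$. Since
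$\bar b\leq2\kappa/\delta$, Corollary \ref{small} and \eqref{young} apply again.

This proves \eqref{claim}. Next, by \eqref{CZ},
\begin{equation}\label{second}
\|u\|_{W^{1,2}_p(\bR^d_1)}\leq N(d,p)\big(\|f\|_p+\|b\|_n\|Du\|_q\big).
\end{equation}
As $p<q\leq s$, for every $\eta>0$ we have
$\|Du\|_q\leq\eta\|Du\|_p+N(d,p,\eta)\|Du\|_s$. With small $\eta$, this
inequality, \eqref{claim}, and \eqref{second} imply \eqref{est}.

For general data, cutting off and mollifying produces
$b_k,f_k\in C^\infty_0(\bR^d_1)$ such that $b_k\to b$ in $L_n$ and $f_k\to f$ in
$L_p\cap L_q$. These operations increase neither $\bar b$ nor $\|b\|_n$. The
corresponding classical solutions $u_k$ satisfy \eqref{est} uniformly, so a
subsequence converges weakly in $\cW_p$ to some $u$. For $\phi\in L_{p/(p-1)}$ we
have $\phi b_k\to\phi b$ strongly in $L_{q/(q-1)}$. Hence
$b_k^iD_iu_k\to b^iD_iu$ weakly in $L_p$, and $u$ satisfies \eqref{eq} and
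\eqref{est}. Part 2 of Remark \ref{rem1} is obtained in the same way, with $s=n$
and Lemma \ref{center} in place of \eqref{claim}.

{\em Assertion (iii)\/}. By \eqref{Lambda}, $\Lambda(q)\bar b\leq\kappa_0$ for
small $\kappa$. Corollary \ref{small} with $s=q$, \eqref{young}, and
\eqref{second} give both estimates for any solution in $\cW_p$. They imply
uniqueness, and existence follows by the above approximation.

{\em Assertion (ii)\/}. Let $u\in\cW_p$ and $Lu=0$. If $n-p\geq\delta/2$, then
again $\Lambda(q)\bar b\leq\kappa_0$ for small $\kappa$, and $u=0$ as before. If
$n-p<\delta/2$, then for small $\kappa$
$$
(n-p)(1+\bar b^{\,n})\leq\delta/2+\kappa^nd^d\leq\delta .
$$
With $b_k$ as above, $L_0u+b_k^iD_iu=(b^i_k-b^i)D_iu$. Theorem \ref{below} for
the drift $b_k$ and $s=p$ gives
$$
\sup|u|\leq N\|b_k-b\|_n\|Du\|_q
$$
with $N$ independent of $k$. Letting $k\to\infty$ we find that $u=0$. \qed

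\mysection{Examples}\label{s5}

The drifts in our examples are singular on Cantor sets of parabolic dimension
$\theta\in[1/2,1)$. Let $K'\subset[0,1/2]$ and $K''\subset[1/4,3/4]$ be obtained
from these intervals by repeatedly keeping the two end subintervals of
relative length $2^{-1/\theta}$ and $4^{-1/\theta}$, respectively. With
$e_1,\dots,e_d$ the standard basis of $\bR^d$, put
$$
S'=\{0\}\times K'e_2,\quad S''=K''\times\{0\},\quad\rho_S(z)=\rho(z,S).
$$

\begin{lemma}\label{cantor}
Let $S$ be $S'$ or $S''$, and let $|b|\leq A/\rho_S$ in $\bR^d_1$. Then
$$
\bar b+\|b\|_n\leq N(d)A(1-\theta)^{-1/n}.
$$
\end{lemma}

Proof. The ratios defining $K'$ and $K''$ lie in $[1/16,1/2)$. Counting the
intervals of the construction shows that for $r\leq R$ the set
$S\cap U_{2R}(z)$ is covered by $N(d)(R/r)^\theta$ balls of radius $r$. Hence
$$
|U_R(z)\cap\{\rho_S<r\}|\leq Nr^{n+1}(R/r)^\theta,
$$
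$$
\int_{U_R(z)}\rho_S^{-n}\,dz'\leq NR\sum_{j\geq0}2^{-j(1-\theta)}
\leq\frac{NR}{1-\theta}.
$$
In addition, $\rho_S\geq|x|/2$ for $|x|\geq1$, and $n>d$. \qed

\medskip
{\bf Proof of Theorem \ref{sharp} (ii)}. Let $\xi=n'/q\in(0,1)$, so that
$\xi=(n-p)/(dp)$ and $1-\xi=n'(1-1/p)$. Put
$$
\theta=1-\xi(1-\xi),\quad\nu=4\ln(1/\xi),\quad S=S'',
$$
and for $y\geq0$ define
$$
\Psi(y)=\int_y^\infty e^{-w}(1+w)^\nu\,dw,\quad
g(y)=\frac{\Psi(y)}{|\Psi'(y)|}
=\int_0^\infty e^{-w}\Big(1+\frac{w}{1+y}\Big)^\nu dw .
$$
The function $g$ decreases, $g\geq1$, and $g(y)\geq(1+y)^{-\nu}g(0)$. Also
$g(0)\leq1+\nu$ if $\nu\leq1$. Therefore
\begin{equation}\label{g}
0\leq1-g(y)/g(0)\leq\nu\min(y,1).
\end{equation}
Since $\int_0^\infty e^{-w}\ln(1+w)\,dw\geq1/2$, Jensen's inequality gives
$g(0)\geq e^{\nu/2}=\xi^{-2}$. So $\alpha:=d/(2g(0))$ satisfies
\begin{equation}\label{alpha}
1-\theta+2\alpha\leq\xi(1-\xi)+d\xi^2\leq d\xi=n/q .
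\end{equation}

Let $\psi(\tau,x)=\tau^{-\alpha}\Psi(y)$ with $y=|x|^2/(4\tau)$ for $\tau>0$, and
$\psi=0$ for $\tau\leq0$. This function is smooth away from the origin. For
$\tau>0$ we have $D\psi=-\frac12\tau^{-\alpha-1}|\Psi'|\,x$ and
\begin{align*}
(\Delta-\partial_\tau)\psi
&=\tau^{-\alpha-1}\big[y(\Psi''+\Psi')+(d/2)\Psi'+\alpha\Psi\big]\\
&=-\tau^{-\alpha-1}|\Psi'|\Big[\frac{\nu y}{1+y}
+\frac d2\Big(1-\frac{g(y)}{g(0)}\Big)\Big].
\end{align*}
By \eqref{g},
\begin{equation}\label{psi}
|(\Delta-\partial_\tau)\psi|\leq\frac{N(d)\nu}{\max(|x|,\sqrt\tau)}\,|D\psi| .
\end{equation}

Let $\mu$ be the Cantor probability measure on $K''$. It gives mass at most
$Nr^\theta$ to any interval of length $r^2$. Outside $S$ define
$$
u(t,x)=\int\psi(t'-t,x)\,\mu(dt').
$$
This function is smooth outside $S$, positive for $t<3/4$, and zero for
$t>3/4$. All the vectors $D\psi(t'-t,x)$ are nonnegative multiples of $-x$, so
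that $|Du|=\int|D\psi|\,d\mu$. Hence \eqref{psi} implies
$|L_0u|\leq N(d)\nu|Du|/\rho_S$. In $\bR^d_1$ put $b=-|Du|^{-2}(L_0u)Du$ where
$Du\neq0$, and $b=0$ elsewhere. Then $Lu=0$ outside $S$ and
$|b|\leq N(d)\nu/\rho_S$. Since $\nu\leq N(d)(1-\xi)\ln q$, Lemma \ref{cantor}
gives
$$
\bar b+\|b\|_n\leq N(d)(1-\xi)^{d/n}\xi^{-1/n}\ln q ,
$$
which is the required bound.

It remains to check that $u\in\cW_p$. For $0<\tau\leq1$ and $j+2k\in\{1,2\}$,
with constants now depending on $p$ as well,
$$
|D^j\partial_\tau^k\psi|\leq N\max(|x|,\sqrt\tau)^{-2\alpha-j-2k}e^{-|x|^2/16}.
$$
Integration with respect to $\mu$ gives
$$
|Du|\leq N\rho_S^{\theta-1-2\alpha}e^{-|x|^2/16},\quad
|\partial_tu|+|D^2u|\leq N\rho_S^{\theta-2-2\alpha}e^{-|x|^2/16}.
$$
By \eqref{alpha}, $q(1-\theta+2\alpha)\leq n$ and $p(2-\theta+2\alpha)\leq n$. As
$\rho_S^{-n}$ is locally integrable, $Du\in L_p\cap L_q$ and
$\partial_tu,D^2u\in L_p$. Then also $u\in L_p$. These pointwise derivatives are
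Sobolev derivatives, because almost every line parallel to a coordinate axis
misses $\{x=0\}$. \qed

\medskip
{\bf Proof of Theorem \ref{sharp} (i) for $q>n$}. Put
$$
\theta=1-\tfrac12\min(q-n,1),\quad m=2\ln\frac{q}{q-n-1+\theta},\quad
a=\frac{m}{e^m-1},\quad S=S'.
$$
Then $e^{-m}\leq a\leq e^{-m/2}$, and consequently
\begin{equation}\label{a}
1-a\leq m,\quad q(1-a)\geq d+2-\theta .
\end{equation}
Let $\Phi$ be the odd function on $\bR$ given by
$$
\Phi(y)=\frac{1-e^{-my}}{1-e^{-m}}\quad(0\leq y\leq1),\qquad
\Phi(y)=y^a\quad(y\geq1).
$$
Its derivative is positive and Lipschitz continuous. Put $\Xi=a\Phi-y\Phi'$.

For $|y|>1$ we have $\Xi=0$ and $|\Phi''|\leq m\Phi'/|y|$. For $|y|<1$ we have
$\Phi'\geq a$ and
$$
|\Phi''|=m\Phi',\quad|\Xi'|\leq2m\Phi',\quad|\Xi|\leq6m\Phi' .
$$
Indeed, $|\Xi|\leq2\Phi'$ there, which is enough if $m\geq1$. If $m<1$,
integrating $\Xi'$ gives $|\Xi|\leq2m\leq2em\Phi'$.

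Write $x=(x^1,x')$, and let $\ell_0(x')$ be the regularized distance from $x'$ to
$K'e_2$ in $\bR^{d-1}$ (\cite{St}, Chapter VI, Theorem 2). It is comparable with
the distance and satisfies $|D\ell_0|+\ell_0|D^2\ell_0|\leq N$ off this set, all
constants depending only on $d$. In particular, $\ell_0^2$ has a Lipschitz
continuous gradient. For $t>0$ put
$$
\ell=(t+\ell_0^2)^{1/2},\quad y=x^1/\ell,\quad v=\ell^a\Phi(y).
$$
Then $|D\ell|+\ell|L_0\ell|\leq N(d)$, and $\partial_tv,Dv,D^2v$ are locally
bounded for $t>0$. Moreover, $D_1v=\ell^{a-1}\Phi'>0$ and
$$
L_0v=\ell^{a-2}\Big[\Phi''+\Xi\,\ell L_0\ell
+\big((a-1)\Xi-y\Xi'\big)|D\ell|^2\Big].
$$
Therefore the drift $b=-e_1L_0v/D_1v$ satisfies in $\bR^d_1$
$$
Lv=0,\quad|b|\leq\frac{N(d)m}{\max(\ell,|x^1|)}\leq\frac{N(d)m}{\rho_S}.
$$
By Lemma \ref{cantor}, $b\in L_n$ and $\bar b\leq N(d)m(1-\theta)^{-1/n}$. This is
the asserted bound, because $m\leq N(d)\ln(2/(q-n))$ if $q-n\leq1$ and
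$m\leq N(d)/(q-n)$ otherwise.

For small $t$ the $\sqrt t$-neighborhood of $K'e_2$ in $\bR^d$ has measure at
least $ct^{(d-\theta)/2}$, and $D_1v\geq ct^{(a-1)/2}$ on it, where $c>0$ is
independent of $t$. By \eqref{a}, $|Dv|^q$ is not integrable near $S$.

Take $\zeta\in C^\infty_0((-1,1)\times B_1)$ equal to one near $S$. Then
$f=L(\zeta v)=vL\zeta+2D\zeta\cdot Dv$ is bounded in $\bR^d_1$ and supported in
$C_1$. The drift is bounded in each strip $(\eta,1)\times\bR^d$, $\eta>0$. By
uniqueness in these strips, a solution of \eqref{eq} in $\cW_p$ would have to be
$\zeta v$. But $D(\zeta v)\notin L_q$. \qed

\medskip
{\bf Proof of Theorem \ref{sharp} (i) for $q<n$}. Carry out the construction
from the proof of assertion (ii) with $q$ in place of $p$. It gives a drift $b$,
bounded away from $S''$, and a nonzero $u\in\cW_q$ with $Lu=0$. The quantity
$\bar b+\|b\|_n$ is at most $N(d)(n-q)^{-1/n}\ln(n^2/(n-q))$, so it obeys the bound
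in assertion (i).

Take $\zeta\in C^\infty_0((0,1)\times B_1)$ equal to one near $S''$. With
mollifications $u^{(j)}$ of $u$, put
$$
u_j=u+\zeta(u^{(j)}-u),\quad b_j=bI_{|b|\leq j},\quad
f_j=L_0u_j+b_j^iD_iu_j .
$$
The functions $u_j$ are smooth, decay rapidly in $x$, vanish near $t=1$, and
converge to $u$ in $\cW_q$. Hence $\|f_j\|_q\to0$, whereas
$\|Du_j\|_q\to\|Du\|_q>0$. For large $j$ the support of $f_j$ lies in $C_1$.

For $k\geq1$ the map $\phi_k(t,x)=(4^kt-1,2^kx)$ takes
$\Pi_k=(4^{-k},2\cdot4^{-k})\times\bR^d$ onto $\bR^d_1$. Choose $j=j(k)$ so large
that $g_k=4^k(f_j\circ\phi_k)I_{\Pi_k}$ is supported in $C_1$ and
\begin{equation}\label{blow}
\|D(u_j\circ\phi_k)\|_{L_q(\Pi_k)}>k\|g_k\|_q .
\end{equation}
Define $\tilde b=2^kb_{j(k)}\circ\phi_k$ in $\Pi_k$ and $\tilde b=0$ outside these
strips. A cylinder $C_R(z)$ meets at most one $\Pi_k$ with $2^{-k}>R$, and
$\int_{\Pi_k}|\tilde b|^n\,dz\leq2^{-k}\|b\|_n^n$. Thus $\tilde b\in L_n$ and
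$$
R^{-1}\int_{C_R(z)}|\tilde b|^n\,dz'\leq\bar b^{\,n}+2\|b\|_n^n .
$$

The drift $\tilde b$ is bounded for $t>\eta$, for each $\eta>0$, so \eqref{eq}
with this drift has at most one solution in $\cW_p$. Suppose that it has one for
every $f\in L_q$ supported in $C_1$. By the closed graph theorem the $L_q$-norm of
the gradient of the solution is then at most $N\|f\|_q$. But for $f=g_k$ the
solution coincides with $u_{j(k)}\circ\phi_k$ in $\Pi_k$, by uniqueness for
$t>4^{-k}$. This contradicts \eqref{blow} for large $k$. \qed

\end{document}
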